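\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\df}{def}

\title{Exactly Colored Finite Subgraphs of Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the edges of the complete graph on $\mathbb N$ are colored with exactly $c$ colors, must some finite complete subgraph use exactly $m$ colors? Kittipassorn and Narayanan showed that the answer is yes for all large $c$ precisely when $m$ or $m-1$ is a triangular number, and they posed the problem of finding the answer for each $c$. We solve this problem asymptotically for all $m$ outside a set of density $1/72$. For $17/18$ of all $m$ the answer is no once $c$ is large. For a further $1/24$ of all $m$ the answer is yes for a positive proportion of $c$, and we determine these $c$ up to a set of density zero.
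\end{abstract}

\section{Introduction}
For integers $c\ge m\ge 1$ write $Q(c,m)$ for the assertion that every coloring of the edges of the complete graph on $\mathbb N$ with exactly $c$ colors has a finite complete subgraph with exactly $m$ colors. We call the vertex set of such a subgraph an \emph{$m$-set}. Erickson \cite{E} conjectured that an \emph{infinite} exactly $m$-colored complete subgraph is guaranteed only when $m\in\{1,2,c\}$. Stacey and Weidl \cite{SW} proved this when $c$ is large in terms of $m$, and Ran\dj elovi\'c \cite{R} proved it for all large $m$. Finite subgraphs behave differently. Answering a question from \cite{SW}, Kittipassorn and Narayanan \cite{KN} showed that $Q(c,m)$ holds for all large $c$ precisely when $m$ has the form $\binom s2$ or $\binom s2+1$. They then posed the problem of determining, for each $c$, the values of $m$ for which $Q(c,m)$ holds. We know of no further progress on it.

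Our aim is to solve this problem when $c$ is large in terms of $m$. In contrast with Erickson's conjecture, many more values of $m$ turn out to be guaranteed. For $m\ge 3$ we always write
\[
m=\binom s2-q,\quad 0\le q\le s-2,\qquad\qquad c=\binom n2-t,\quad 0\le t\le n-2,
\]
so the numbers found in \cite{KN} are those with $q=0$ or $q=s-2$. Call $m$ \emph{critical} if $q>0$, $6\mid q$ and $3q<s$. For critical $m$ let $g\ge0$ and $h\ge3$ be the largest integers with
\[
\frac{g}{3g+1}<\frac qs<\frac1h .
\]
Call a critical $m$ \emph{exceptional} if $8m-15$ has the form $9^a(9b+6)$. The critical numbers have density $1/18$ and the exceptional ones have density $1/72$.

We will use the following consequence of the main theorem of \cite{KN}. A set is \emph{rainbow} if its edges have distinct colors.

\begin{thm}\label{canon}
(Kittipassorn and Narayanan) Let $m\ge3$. A countable complete graph whose edges use infinitely many colors contains an $m$-set or an infinite rainbow set.
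\end{thm}

The problem splits into two parts, which we state as theorems. The first gives colorings with no $m$-set and the second shows that there are essentially no other good values of $c$. ``Almost all'' refers to natural density.

\begin{thm}\label{false}
Suppose that $0<q<s-2$. Then $Q(c,m)$ is false in each of the following cases.
\begin{enumerate}
\item[(i)] $m$ is not critical and $c$ is large enough.
\item[(ii)] $m$ is critical and $t+1\le g\lfloor n/(3g+1)\rfloor$.
\item[(iii)] There is an integer $k\ge2$ with $s-1>k(q+1)$ and $t\ge n/k$.
\end{enumerate}
\end{thm}

\begin{thm}\label{true}
For almost all critical $m$ that are not exceptional there is a constant $C$ such that whenever $Q(c,m)$ is false one of the following holds, with integers $a,b\ge0$ and $|\beta|,|\gamma|\le C$.
\begin{enumerate}
\item[(A)] $t\le \frac{g}{3g+1}n+C$ or $t\ge \frac nh-C$.
\item[(B)] $c=\binom a2+\binom b2+\gamma$.
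\item[(C)] $c=\binom a2-d\binom b2+\beta b+\gamma$, where $d\in\{1,2\}$ and $2b\le a$.
\end{enumerate}
\end{thm}

Together they give our main theorem.

\begin{thm}\label{main}
For almost all $m$ that are not exceptional the following holds for almost all $c$. The assertion $Q(c,m)$ is true if and only if $m$ is critical and
\[
\frac g{3g+1}<\frac tn<\frac1h .
\]
\end{thm}

One step in our constructions resembles an idea from \cite{R}. One adds to a rigid coloring some colors that every relevant set is forced to see in full, and chooses their number by a congruence so that the total is $c$ while $m$ is missed. We combine this with the colorings based on sparse families of $4$-sets that were introduced in \cite{SW}, where the modulus $6$ also appears, and were reused in \cite{R}. Theorem \ref{true} shows how far such constructions can go. We prove Theorem \ref{false} in Section 2 and Theorem \ref{true} in Section 3. In the last section we deduce Theorem \ref{main} and describe what is left open.

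\section{Proof of Theorem \ref{false}}

Each coloring will be a large clique that is nearly rainbow. In (i) and (ii) we lower its number of colors on a sparse family of $4$-sets. In (iii) we raise it by duplicating vertices. We first need the usual random construction of hypergraphs of large girth.

\begin{lem}\label{girth}
Given $C$ and $s$, for large $N$ there is a $4$-partite $4$-uniform hypergraph on $[N]$ with at least $CN$ edges in which any $j$ edges, $1\le j\le s$, span at least $3j+1$ vertices.
\end{lem}
\begin{proof}
Split $[N]$ into four nearly equal parts and take each crossing $4$-set with probability $p=C'/N^3$, where $C'$ is a large constant. The expected number of families of $j$ edges on at most $3j$ vertices is $O(N^{3j}p^j)=O(1)$. Delete an edge from each such family with $j\le s$.
\end{proof}

Let $\mathcal H$ be a family of $4$-subsets of $[N]$, any two sharing at most one vertex, and let $d\in\{1,2,3\}$. Make $d$ of the three perfect matchings of each member of $\mathcal H$ monochromatic, and repeat no other color on $K_N$. We call this the \emph{$(\mathcal H,d)$-coloring}. A set of $j$ vertices containing $u$ members of $\mathcal H$ has exactly $\binom j2-du$ colors.

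\begin{proof}[Proof of Theorem \ref{false}]
Suppose first that $\mathcal H$ is such a family on $[n]$ with $t+1$ members, any $q$ of which span more than $s$ vertices. Take the $(\mathcal H,1)$-coloring and give all other edges one new color. This uses $c$ colors. A set with at least $s$ vertices in $[n]$ has at least $\binom s2-(q-1)>m$ colors, and any other set has at most $\binom{s-1}2+1<m$. If $3q\ge s$ and $c$ is large then Lemma \ref{girth} provides $\mathcal H$. For (ii) take $\mathcal H$ inside a disjoint union of stars, each having $g$ members and $3g+1$ vertices. Then $q$ members span at least $3q+q/g>s$ vertices.

To finish (i) suppose that $3q<s$ and $6\nmid q$, and for now that $m\ne5$. If $q$ is odd put $d=r=2$. If $q$ is even put $d=3$, and let $r=3$ unless $c\equiv2\pmod 3$, in which case let $r\in\{1,2\}$ be congruent to $q$ modulo $3$. In all cases $d$ divides neither $q$ nor $q+r$, we have $r<s-1-q$, and $c-r$ is congruent to a triangular number modulo $d$. Hence $c=\binom N2-du_0+r$ with $0\le u_0=O(N)$. Take $u_0$ edges from Lemma \ref{girth} as $\mathcal H$ and use the $(\mathcal H,d)$-coloring on $[N]$. Merge the four parts into $r$ groups, and give the edges from the $i$th group to $\mathbb N\setminus[N]$ the $i$th of $r$ new colors. The edges outside $[N]$ get the first new color. The point is that a set containing a member of $\mathcal H$ sees either none or all of the new colors.

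Consider a set with $j$ vertices in $[N]$. If $j<s$ it has at most $\binom{s-1}2+r<m$ colors. Any $s+1$ vertices contain at most $s/3$ members of $\mathcal H$, so if $j>s$ it has at least $\binom{s+1}2-s>m$ colors. If $j=s$ and it contains no member of $\mathcal H$, it also has more than $m$ colors. Otherwise it has $\binom s2-du$ or $\binom s2-du+r$ colors for some $u$, and neither number is $m$.

For $m=5$ take $d=3$ and give all edges not inside $[N]$ a single color, which is new if $c\equiv 2\pmod 3$ and old otherwise. A set then has at most $4$ or at least $6$ colors.

For (iii) let $N=n-1$. As $t\ge n/k$, there is a forest $H$ on $[N]$ with $N-t-1$ edges whose components have at most $k$ vertices. For each edge $vw$ of $H$ with $v<w$ add a copy $v^w$ of $v$. The \emph{class} of $v$ consists of $v$ and its copies. Use one color for each pair of classes, except that each edge $v^ww$ gets a color of its own. Give all remaining edges one new color. The total is $\binom N2+N-t=c$. A set meeting at least $s$ classes has at least $\binom s2>m$ colors. Any other set has at most
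\[
\binom{s-1}2+(s-1)-\frac{s-1}k+1<\binom s2-q
\]
colors. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{true}}

The plan is as follows. A coloring with many colors and no $m$-set contains a huge rainbow set. By comparing a finite set with it we will define a number $\delta$, in such a way that a suitable value of $\delta$ produces an $m$-set. Along homogeneous families of vertices $\delta$ is a polynomial. If a quadratic term occurs then any further freedom allows us to reach $m$, and this forces (B) or (C). If none occurs we will obtain (A).

We begin with two lemmas on representing $m$. The first is a variant of an argument of Bambah and Chowla \cite{BC}, and the second follows the method of Davenport and Heilbronn \cite{DH}.

\begin{lem}\label{linear}
Let $C\ge1$ be fixed, let $m$ be large and put $B=\lceil s^{2/3}\rceil$. Let $\epsilon\in\{1,-1,-2\}$, $1\le|\lambda|\le8$, $|\beta|\le CB$ and $|\gamma|\le CB^2$ be integers. Then
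\[
m=\binom j2+\epsilon\binom b2+\beta b+\gamma+\lambda u
\]
for some integers with $b\ge2$, $2\le u\le B-2$ and $j>C(b+B)$.
\end{lem}
\begin{proof}
Let $G(j,b)$ be the sum of the first four terms. The term $\binom j2$ takes all values modulo any power of $2$. Modulo an odd prime $p$ the terms in $j$ and the terms in $b$ each take $(p+1)/2$ values, so $G$ takes all values. We may therefore fix classes for $j,b$ modulo $M=2|\lambda|$ on which $G\equiv m\pmod\lambda$.

Let $D=\lceil4C\rceil$ and $m'=m-\lambda\lfloor B/2\rfloor$. Take $b=j/D-\beta/\epsilon+O(1)$ and let $j$ run from $s/2$ to $2s$. Then $G$ passes $m'$ in steps of size $O(s)$, so we can choose $j$ such that $G(j,b)-m'$ is $O(s)$ and has the sign of $-\epsilon$. Now
\[
G(j-\epsilon Mi,\,b+DMi)=G(j,b)+O(i)+\tfrac12M^2(\epsilon^2+\epsilon D^2)i^2 ,
\]
which equals $m'+O(\sqrt s)$ for some $i=O(\sqrt s)$. At this point $u=(m-G)/\lambda=B/2+O(\sqrt s)$, as required.
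\end{proof}

\begin{lem}\label{ternary}
Let $f$ be an integer-valued quadratic polynomial in three variables with nondegenerate quadratic part $f^*$, and fix a nonempty open cone on which $f^*>0$. The positive integers that are values of $f$ over $\mathbb Z_p$ for every prime $p$, but not at an integer point of the cone, have density zero.
\end{lem}
\begin{proof}
Split $\mathbb Z^3$ into the cosets of a lattice on which $f$ becomes $f_1(x_1)+f_2(x_2)+f_3(x_3)$ with $f_i\in\mathbb Z[x]$. By the Chinese remainder theorem we may treat each coset separately, so assume that $f$ has this shape. Choose smooth bump functions $\omega_i\ge0$ whose product $\omega$ is supported near a point of the cone with $f^*=1$. Let $r(m)$ be the sum of $\omega(x/X)$ over the solutions of $f(x)=m$. Then $\sum_m r(m)e(\alpha m)=S_1S_2S_3$, where $S_i=\sum_x\omega_i(x/X)e(\alpha f_i(x))$.

Poisson summation gives the standard bound $|S_i|\ll X(k+kX^2|\theta|)^{-1/2}$ when $\alpha=a/k+\theta$ with $(a,k)=1$, $k\le X$ and $|\theta|\le1/(kX)$. Fix a large $U$ and put $W=U!$. By this bound the integral of $|S_1S_2S_3|^2$ outside the arcs $|\alpha-a/W|\le W/X^2$ is $O(X^4/U)$. On these arcs we split $x$ into classes modulo $W$ and replace sums by integrals, with error $o(X^3)$. Parseval's identity then gives
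\begin{equation}\label{parseval}
\sum_m\big|r(m)-X\sigma_W(m)J(m/X^2)\big|^2\le\big(O(1/U)+o(1)\big)X^4 .
\end{equation}
Here $\sigma_W(m)$ is $W^{-2}$ times the number of solutions of $f(x)\equiv m\pmod W$, and $J$ is the density of the image of $\omega(\xi)\,d\xi$ under $f^*$. The function $J$ is smooth and is positive near $1$.

For a random $m$ the factors $\sigma_{p^l}(m)$ of $\sigma_W(m)$ are independent and have mean $1$. For large $p$ the evaluation of Gauss sums gives $\sigma_{p^l}=1+O(1/p)$, so $\log\sigma_{p^l}$ has mean and variance $O(p^{-2})$. For each other $p$, Hensel's lemma bounds $\sigma_{p^l}(m)$ from below, uniformly in $l$, if $m$ is a value over $\mathbb Z_p$ lying outside a given small $p$-adic neighborhood of the critical value of $f$. So for each $\eta>0$ there is $\sigma>0$, independent of $W$, such that the locally represented $m$ with $\sigma_W(m)<\sigma$ lie in a periodic set of density less than $\eta$. Letting $X$ and then $U$ tend to infinity in (\ref{parseval}) proves the lemma.
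\end{proof}

We will apply Lemma \ref{ternary} to finitely many polynomials and cones, which do not depend on $m$. From now on $m$ is critical, is not exceptional, and lies outside the resulting sets of density zero. We also assume that, for some $\eta>0$, the ratio $q/s$ is at distance at least $\eta$ from all the numbers $1/i$ and $i/(3i+1)$, and that $m$ is large in terms of $\eta$. The closure of this set of numbers is countable, so these assumptions exclude only a set of $m$ of density zero.

Suppose that Theorem \ref{true} fails for $m$. For each $C$ take a counterexample and a finite set of vertices carrying all of its colors. Let $\Omega$ be a nonprincipal ultraproduct of these finite colored graphs (see \cite{Go} for background). It has no $m$-set, and its number of colors $c$ is an infinite hyperinteger. It is enough to prove (A), (B) or (C) for $\Omega$ with a finite $C$. We write $O(1)$ for a finite quantity. We will often use overspill: an internal condition that is satisfied by arbitrarily large finite sets is satisfied by an infinite internal set.

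Two vertices \emph{agree} on $z$ if their edges to $z$ have the same color. A \emph{coincidence} is a pair of distinct edges of the same color.

\begin{lem}\label{split}
There is a finite $L$ such that for no disjoint sets $Y,Z$ of size $L$ with $Y\cup Z$ rainbow is there
\begin{enumerate}
\item[(i)] a further vertex with one color to $Y$ and distinct colors to $Z$, or
\item[(ii)] two further vertices, each with distinct colors to $Y$ and distinct colors to $Z$, that agree on all of $Y$ and on none of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
All coincidences other than the prescribed ones can be destroyed by avoiding $O(1)$ vertices and $O(L)$ pairs of vertices of $Y\cup Z$. For large $L$, random subsets of $Y$ and $Z$ of size $m$ avoid them. In (i) we then find sets with $\binom j2+i$ colors for all $1\le i\le j\le m$. In (ii) we find sets with $\binom{j+2}2-i$ colors for all $0\le i\le j\le m$. Either way we find an $m$-set.
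\end{proof}

By Theorem \ref{canon} and overspill there is an infinite internal rainbow set $R$. By Lemma \ref{split} every vertex either has at most $L$ colors to $R$, when we call it \emph{poor}, or has fewer than $L$ edges of each color to $R$, when we call it \emph{rich}. Two rich vertices agree on finitely many or on all but finitely many vertices of $R$. In the second case they are \emph{twins}. This is an internal equivalence relation, and \emph{classes} will mean its classes. A set of rich vertices from distinct classes is \emph{separated}. Fix an internal set $A$ with one vertex from each class, and let $\bar v\in A$ be the twin of a rich vertex $v$.

Fix a nonprincipal ultrafilter on $R$. For poor $v$ let $\kappa(v)$ be the color that $v$ sends to a set in the ultrafilter. For a finite set $F$ let $\rho(F)$ be the number of classes it meets. Count the colors that occur in $F$ or equal $\kappa(v)$ for a poor $v\in F$, subtract $\binom{\rho(F)}2$, and call the result $\delta(F)$. We can add to $F$ vertices $z$ of $R$ one at a time so that $z$ lies in a new class, sends $\kappa(v)$ to each poor $v$, and sends one new color to each class met so far. Hence
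\begin{equation}\label{pad}
\text{for every $j>\rho(F)$ some set has exactly }\binom j2+\delta(F)\text{ colors.}
\end{equation}
This also holds for $j=\rho(F)$ if $F$ has no poor vertex. For separated $F$ we call $\df(F)=-\delta(F)\ge0$ the \emph{deficit} of $F$.

\begin{lem}\label{sep}
Every infinite separated set has an infinite rainbow subset. There is a finite $M$ such that for every separated set $W$ the following hold. A rich vertex has at most $M$ edges of each color to $W$, and a poor vertex has at most $M$ colors to $W$. Two rich vertices agree on all but at most $M$ vertices of $W$ if they are twins, and on at most $M$ otherwise.
\end{lem}
\begin{proof}
If the first statement fails then by Theorem \ref{canon} and Ramsey's theorem there is a monochromatic separated set of size $m-1$. Adding a vertex of $R$ as above gives an $m$-set. If one of the other statements fails for every finite $M$, then by overspill some vertex or pair behaves on an infinite separated set in the opposite way to its behavior on $R$. Take $L$ vertices from a rainbow subset of this set and add $L$ vertices of $R$ as above. The result is rainbow and contradicts Lemma \ref{split}. (For pairs, the bound for rich vertices lets us choose the vertices so that both stars have distinct colors.)
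\end{proof}

A \emph{frame} consists of a finite \emph{kernel} $K$ and ordered tuples $T_1,T_2,\ldots$ of equal length, called \emph{petals}, all disjoint. We require it to be homogeneous. That is, being poor, being twins and equality of colors (including the $\kappa(v)$) depend only on the positions of the vertices concerned and on the order of their indices. By the sunflower lemma and Ramsey's theorem, any infinite family of tuples of bounded length has a subfamily of the form $K\cup T_i$ for some frame. In the same way we may make further properties homogeneous, add coordinates, and merge frames after passing to subsequences.

By homogeneity a color in a frame depends on none, one or both of the indices of its edge. We call it \emph{constant}, \emph{single} or \emph{double} accordingly. Colors that depend on different sets of indices are different. Take $K$ together with consecutive \emph{blocks} of at least two petals, using the same part of each petal within a block. It follows that $\delta$ is a polynomial of degree at most two in the lengths of the blocks, with coefficients bounded in terms of $|K|$ and $|T_1|$.

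By Theorem \ref{canon} each coordinate $x=(x_i)$ of a frame is monochromatic or rainbow. An \emph{own color} of $x_i$ is a color depending on $i$ alone that equals $\kappa(x_i)$ or occurs on an edge from $x_i$ to a vertex of the frame outside $T_i$. The own colors of a coordinate occur on arbitrarily large stars, so a monochromatic coordinate has none, as otherwise we would find an $m$-set. A coordinate is \emph{moving} if it is separated. Otherwise it is poor or lies in one class. By Lemma \ref{sep} a moving coordinate $x$ is rainbow and has the following properties, for $v$ in the frame and outside $T_i$. If $v$ is poor then the color of $x_iv$ does not depend on $i$. If $v$ is rich then it does, and two such vertices $v$ agree on $x_i$ exactly when they are twins.

For disjoint pairs $P,P'$ let $w(P,P')\in\{0,1,2\}$ be the number of monochromatic perfect matchings between them. A frame of pairs $P_i$ in a separated set, with empty kernel, is \emph{parallel} if $d=w(P_1,P_2)\ge1$. Its \emph{type} is $(d,\ell)$, where $\ell=1$ if the pairs all have the same color and $\ell=0$ otherwise.

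\begin{lem}\label{coin}
In a frame inside a separated set, no coincidence uses exactly one vertex of a petal. If a coincidence uses pairs from two different petals, then each of these pairs runs through a parallel frame.
\end{lem}
\begin{proof}
By Lemma \ref{sep}, all but one of the vertices of a coincidence determine the last one up to boundedly many choices. Homogeneity gives the first statement.

Now let the pairs be $S_i\subset T_i$ and $S'_j\subset T_j$, and suppose that $(S_i)$ is not parallel. If the $S_i$ have the same color then $q+1$ of them have $\delta=-q$. Otherwise $w=w(S_i,S_j')\ge1$, and one pair $S'_j$ together with $q/w$ of the $S_i$ has $\delta=-q$. Both sets have at most $2q+2\le s$ vertices, so (\ref{pad}) gives an $m$-set.
\end{proof}

A \emph{quadratic frame} is a parallel frame or a rainbow coordinate that is not moving. On $b$ of its petals $\delta=\epsilon\binom b2+O(b)$, with $\epsilon=-d$ or $\epsilon=1$ respectively. Suppose that we take $b$ petals of a quadratic frame and $B$ further petals, each of which can be included in one of two ways. If using the second way for $u$ of them gives
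\[
\delta=\epsilon\binom b2+\beta b+\gamma+\lambda u\qquad(b\ge2,\ 2\le u\le B-2),
\]
with $\beta,\gamma$ independent of $b$ and $u$, we say that this \emph{switch} has \emph{slope} $\lambda$. For example, to \emph{join} several parts of a petal is to switch from taking them from different petals to taking them from the same one.

\begin{lem}\label{hit}
The following hold for frames with $|K|,|T_1|\le20$.
\begin{enumerate}
\item[(i)] No frame gives $\rho\le b+1$ and $\delta=b+\gamma$ for all $b\ge2$, where $0\le\gamma\le4$.
\item[(ii)] No switch has a slope with $1\le|\lambda|\le8$.
\item[(iii)] No two blocks give $\delta$ the quadratic part $\frac12(d_1b^2+2d_3bb'+d_2b'^2)$, where $D=d_1d_2-d_3^2\ne0$ and either $D$ has no odd prime factor or $-1\in\{d_1,d_2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
In each case we find an $m$-set from (\ref{pad}). For (i) take $j=s-1$ and $b=s-1-q-\gamma$. For (ii) use Lemma \ref{linear}. For (iii) apply Lemma \ref{ternary} to $\binom j2+\delta$, in a cone where $b,b'$ are small positive multiples of $j$. The term $\binom j2$ takes every value in $\mathbb Z_2$. For odd $p$ the quadratic part contains a hyperbolic plane over $\mathbb Z_p$, so the polynomial takes every value in $\mathbb Z_p$.
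\end{proof}

A \emph{gadget} is a minimal subset of $A$ that is not rainbow. It has three or four vertices and deficit $1$, $2$ or $3$. By Lemma \ref{sep} each gadget lies in the vertex sets of only finitely many coincidences of $A$. If there is no parallel frame then by Lemma \ref{coin} the deficits of the petals in a frame of gadgets add up.

If some infinite rainbow set is poor or lies in one class, fix such a set $R'$, which we may take to be internal. All the notions above can also be defined from $R'$, and we let $A'$ be the set corresponding to $A$. If $R'$ does not exist then every rainbow coordinate is moving.

\begin{lem}\label{two}
Suppose that $R'$ exists.
\begin{enumerate}
\item[(i)] No infinite set is separated for both $R$ and $R'$. Each of $A$ and $A'$ contains only finitely many coincidences.
\item[(ii)] Every rainbow coordinate is moving for $R$ or for $R'$.
\item[(iii)] Let $x$ be moving for $R$ and $y$ for $R'$. Then $x_ix_j$ and $y_iy_j$ have different colors, and the color of $x_iy_i$ is constant or is an own color of $x_i$ or $y_i$.
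\end{enumerate}
\end{lem}
\begin{proof}
If a set were infinite and separated for both, Lemma \ref{sep} would show that $R'$ is separated for $R$. So there is no such set, and the roles of $R$ and $R'$ are symmetric. No double color occurs between a moving coordinate and one that is not moving. Hence a coordinate from $R'$ together with a parallel frame contradicts Lemma \ref{hit}(iii), with $(d_1,d_2,d_3)=(1,-d,0)$.

Now a frame of gadgets would give a switch, by omitting or including petals. Its slope is between $-7$ and $-1$, since the class of $R'$, if there is one, acts as one more kernel vertex and raises the deficit of a petal by at most $4$. This proves (i).

A failure of (ii) gives $(d_1,d_2,d_3)=(1,1,0)$. If $x_ix_j$ and $y_iy_j$ have the same color, then $b$ vertices $y_i$ and $b'$ pairs $\{x_i,y_i\}$ give $(1,0,1)$. Finally, in the frame formed by $x$ and $y$, only $x$ can have own colors if $y$ is rich and only $y$ can if $y$ is poor. So if the last statement fails then joining $x_i$ and $y_i$ has slope $1$.
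\end{proof}

Call a color \emph{extra} if it does not occur in $A$ and, when $R'$ exists, does not occur in $A'$.

\begin{lem}\label{extra}
In a frame of edges $x_iy_i$ with distinct extra colors, after exchanging $R$ and $R'$ if necessary, $x$ and $y$ are moving and $x_i,y_i$ are not twins. If there is a quadratic frame then there are only finitely many extra colors.
\end{lem}
\begin{proof}
We first note that if $x$ is moving and $x_i'$ is a twin of $x_i$, then the color of $x_ix_i'$ is constant. Otherwise these pairs give $\delta=b$, contrary to Lemma \ref{hit}(i).

Suppose that a vertex $v$ has edges $vx_i$ with distinct extra colors. Then $x$ is rainbow, so we may assume that it is moving, and $v$ is rich. The color of $x_i\bar v$ equals that of $x_iv$, so it differs from that of $\bar x_i\bar v$. The petals $\{x_i,\bar x_i\}$ with kernel $\{\bar v\}$ then give $\delta=b+1$, contrary to Lemma \ref{hit}(i). By overspill the number of extra colors at a vertex is therefore bounded.

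So in the given frame the kernel is empty and the color of $x_iy_i$ is not an own color. By Theorem \ref{canon} one coordinate is rainbow, and we may assume that $x$ is moving. If $y$ is monochromatic then the frame gives $\rho\le b+1$ and $\delta=b+\gamma$, where $\gamma\le4$ counts constant colors, and this is impossible. If $y$ is rainbow but not moving we contradict Lemma \ref{two}. So $y$ is moving, and $x_i,y_i$ are not twins by our first remark.

If there is a quadratic frame, switch from $\{\bar x_i,\bar y_i\}$ to $\{\bar x_i,\bar y_i,x_i,y_i\}$. This adds no double colors. It adds the extra color, at most four other single colors inside the petal and at most two own colors. So the slope is between $1$ and $7$, which is impossible.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{true}]
\textbf{Case 1: $R'$ exists.} By Lemmas \ref{two} and \ref{extra}, (B) will follow with $a=|A|$ and $b=|A'|$ if only finitely many colors occur in both $A$ and $A'$. Suppose not. Take a frame formed by edges $e_i\subset A$ and $f_i\subset A'$ of the same color, this color depending on $i$, with petals as small as possible. No double color of the frame occurs in both $A$ and $A'$. For petals of size two this is Lemma \ref{two}(iii), and otherwise fixing one index would give a frame with petals of size two.

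Join $T_i\cap A$ and $T_i\cap A'$, using a coordinate in $A'$ as the quadratic frame. Let $C_i$ consist of the single colors inside $T_i\cap A$ and the own colors of its vertices, and define $C_i'$ in the same way. By Lemma \ref{two}(iii) the edges between the two parts carry no further single colors. So the slope is $-|C_i\cap C_i'|$, which is not zero. A vertex of $T_i\cap A'$ has at most one own color from $\kappa$, one from each kernel vertex and one from each coordinate in $A$. Hence $|C_i'|\le7$, contrary to Lemma \ref{hit}(ii).

\medskip
\textbf{Case 2: $R'$ does not exist and there is a parallel frame.} Replacing vertices by their twins, we may take this frame in $A$. Let its type be $(d,\ell)$. There are finitely many extra colors, so it is enough to count the colors in $A$.

We first show that all parallel frames in $A$ behave alike. Let $(P_i)$ and $(P'_i)$ be parts of a common frame, of types $(d,\ell)$ and $(d',\ell')$, and let $k=w(P_1,P_2')$. A block of each gives
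\[
\delta=-d\binom b2-d'\binom{b'}2-kbb'-\ell b-\ell'b'+\gamma,
\]
where $\gamma$ is the number of constant colors on the pairs. By Lemma \ref{hit}(iii), either $d=d'=k$ or $(d,d',k)=(2,2,1)$. In the second case
\begin{equation}\label{aniso}
\binom j2+\delta=\binom j2-(b^2+bb'+b'^2)+(1-\ell)b+(1-\ell')b'+\gamma .
\end{equation}
This takes every value in $\mathbb Z_p$ for $p\ne3$. If $\ell+\ell'<2$, putting $b=b'$ shows that it takes every value in $\mathbb Z_3$. If $\ell=\ell'=1$ then $\gamma\in\{1,2\}$, and it takes the value $m$ over $\mathbb Z_3$ exactly when $x^2+y^2+3z^2$ represents $8(m-\gamma)+1$. This form misses only the numbers $9^a(9b+6)$. Now $m\equiv\binom s2\not\equiv2\pmod3$, so $3\nmid 8m-7$, and $m$ is not exceptional. So Lemma \ref{ternary} gives an $m$-set. Therefore $d=d'=k$. Also $\ell=\ell'$, as otherwise switching from $P_i$ to $P_i'$ has slope $\pm1$. The same argument applies with the blocks in the other order.

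By overspill there is an infinite internal family $\mathcal P_0$ of disjoint pairs in $A$ with $w=d$ between any two. Let $\mathcal P$ be the set of pairs $P\subset A$ with $w(P,P')\ge1$ for at least half of the $P'\in\mathcal P_0$. Any sequence of sets of density at least $1/2$ has a subsequence whose finite intersections all have positive density. So a frame of pairs in $\mathcal P$ can be merged with a frame from $\mathcal P_0$ so that $k\ge1$, and a frame of pairs outside $\mathcal P$ so that $k=0$. By Lemma \ref{coin} and the last paragraph, a frame of pairs in $A$ is parallel exactly when its members lie in $\mathcal P$.

By Lemma \ref{sep} each vertex lies in boundedly many members of $\mathcal P$. Suppose that infinitely many members meet other members. Then there is a frame of triples $(x_i,y_i,z_i)$ with $\{x_i,y_i\},\{x_i,z_i\}\in\mathcal P$. Let $Z$ be the $3\times3$ array of colors between two petals. It has no repeat in a row or column. Each of the four $2\times2$ subarrays containing $Z_{xx}$ has $d$ monochromatic diagonals. At most two of them satisfy $Z_{xx}=Z_{\alpha\beta}$, and at most two satisfy $Z_{x\beta}=Z_{\alpha x}$. So $d=1$, the color $Z_{xx}$ occurs three times, and the pairs $\{y_i,z_i\}$ also form a parallel frame. Then all nine $2\times 2$ subarrays have a monochromatic diagonal, so $Z$ is a Latin square. A block of pairs and a block of triples now give $(d_1,d_2,d_3)=(-1,-6,-3)$, contrary to Lemma \ref{hit}(iii). So there is a finite set $F$ containing every member of $\mathcal P$ that meets another, and disjoint from the remaining members.

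In a frame formed by the vertex sets of coincidences in $A$, each petal is a union of members of $\mathcal P$. Indeed, suppose that a vertex $y_i\in T_i$ lies in no member of $\mathcal P$ inside $T_i$. By Lemma \ref{coin} all coincidences using $y_i$ lie in $K\cup T_i$, so omitting or including $y_i$ is a switch of slope $-1$, $-2$ or $-3$.

It follows that, with finitely many exceptions, a coincidence whose vertex set is not a union of two members of $\mathcal P$ contains a member $P$ outside $F$. Its vertices outside $P$ come from a finite set, since otherwise one of them would lie in a petal of some frame, and so in a second member of $\mathcal P$. Hence there is a finite set $K\supset F$, splitting no member of $\mathcal P$, such that all but finitely many coincidences lie in a set $K\cup P$ or $P\cup P'$, with $P,P'$ members of $\mathcal P$ outside $K$. This remains true if we add finitely many members to $K$.

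If $\ell=1$ then the members of $\mathcal P$ have finitely many colors, and if $\ell=0$ then each color occurs on finitely many members. Put $w^*(P,P')=w(P,P')+1$ if $\ell=0$ and $P,P'$ have the same color, and $w^*=w$ otherwise. If infinitely many disjoint couples $P,P'$ had $w^*\ne d$, then joining $P$ and $P'$ would have slope $d-w^*$, which is impossible. So after enlarging $K$ we have $w^*=d$ outside $K$. If $\ell=0$ then only finitely many colors occur on three members, since joining three such members would have slope $1$.

Let $\nu_K(P)$ be the number of colors between $K$ and $P$ other than the color of $P$. We claim that it has the same value $\nu$ for all but finitely many $P\in\mathcal P$. If not, take two frames with kernel $K$ on which it differs. By Lemma \ref{coin} no vertex of a petal has two edges of the same color to $K$, so $\nu_K$ is a sum of contributions from subsets of $K$ of size at most two. The frames therefore differ over some kernel of size at most two, and switching between them has a slope with $1\le|\lambda|\le4$. This proves the claim.

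If $b$ members of $\mathcal P$ lie outside $K$, we have now shown that
\[
c=\binom{|A|}2-d\binom b2-(2|K|-\nu+\ell)b+O(1),
\]
which is (C).

\medskip
\textbf{Case 3: there is no quadratic frame.} Consider a frame of gadgets of deficit $d$. Since $6\mid q$ we can take $q/d$ petals, which give $\delta=-q$. They use at most $3q+1\le s$ vertices, and so give an $m$-set, unless the kernel is empty, the petals have four vertices and $d=1$. So every vertex lies in finitely many coincidences of $A$, and all but finitely many gadgets are $4$-sets of deficit $1$.

Call a nonempty set $S\subset A$ \emph{dense} if $|S|\le3g+4$ and $\df(S)\ge\frac{g+1}{3g+4}|S|$. Suppose that there is a frame of disjoint dense sets, each of deficit $D$. Take $\lfloor q/D\rfloor$ petals, and single gadgets from fewer than $D$ further petals. This gives $\delta=-q$ on at most $\frac{3g+4}{g+1}q+O_g(1)\le s$ vertices, a contradiction. So some finite set meets every dense set.

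Consider the components of the hypergraph of coincidences in $A$. We can grow a connected set from any vertex by adding coincidences one at a time, each step adding at most three vertices and raising the deficit by at least one. So in a component of deficit more than $g$, every vertex lies in a connected dense set. A component of deficit $i\le g$ is dense unless it has exactly $3i+1$ vertices. Only finitely many vertices lie in connected dense sets, and the deficits of the components add up to that of $A$. Hence
\begin{equation}\label{lower}
\df(A)\le\frac g{3g+1}|A|+O(1).
\end{equation}

Next choose one edge $xy$ of each extra color. By Lemma \ref{extra} all but finitely many join two different classes, and the pairs $\bar x\bar y$ form a multigraph $H$ on $A$ with finite degrees. Thus
\begin{equation}\label{total}
c=\binom{|A|}2-\df(A)+e(H)+O(1).
\end{equation}
Call a nonempty set $S\subset A$ \emph{heavy} if $|S|\le h+1$ and $e_H(S)-\df(S)\ge\frac h{h+1}|S|$. Suppose that there are infinitely many disjoint heavy sets. Add to each the ends of boundedly many chosen edges that make it heavy, and form a frame. All coordinates are moving, and by Lemma \ref{coin} there is one double color for each two classes from different petals. So each petal increases $\delta$ by some $D\ge\frac h{h+1}|S|$, up to a total error depending only on $h$.

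Now let $xy$ be a chosen edge in a petal. The colors of $\bar x\bar y$, $x\bar y$ and $xy$ are single by Lemma \ref{coin}, and two consecutive ones differ. These two edges span three vertices in two classes, and the edge between the twins has a constant color. Each such triple therefore increases $\delta$ by exactly $1$. Using whole petals and $O_h(1)$ triples from further petals, we reach $\delta=s-1-q$ with
\[
\rho\le\frac{h+1}h(s-q)+O_h(1)<s-1,
\]
because $q/s\ge\frac1{h+1}+\eta$. Then (\ref{pad}) with $j=s-1$ gives an $m$-set. So some finite set meets every heavy set.

If $h\ge4$ then $g=0$ and $\df(A)$ is finite. Apart from finitely many vertices, the components of $H$ are then trees on at most $h$ vertices. If $h=3$ then $g\ge1$. Apart from finitely many vertices, $H$ then has no cycle of length two or three, and each connected $4$-set is a gadget spanning exactly three edges of $H$. A connected $5$-set would contain two such gadgets and so be dense. Thus the components are trees on at most three vertices, or trees on four vertices that are gadgets. In both cases
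\[
e(H)-\df(A)\le\frac{h-1}h|A|+O(1).
\]
Together with (\ref{lower}) and (\ref{total}) this gives
\[
-\frac g{3g+1}|A|-O(1)\le c-\binom{|A|}2\le\frac{h-1}h|A|+O(1).
\]
So $n=|A|$ or $n=|A|+1$, and (A) holds. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main} and Conclusion}

The numbers with $q=0$ or $q=s-2$ have density zero, and Theorem \ref{false}(i) deals with all other $m$ that are not critical. Almost all critical $m$ satisfy $s-1>h(q+1)$. For these, Theorem \ref{false}(ii) and (iii) show that $Q(c,m)$ is false for almost all $c$ with $t/n$ outside the interval $(\frac g{3g+1},\frac1h)$.

Inside the interval we apply Theorem \ref{true}. The values of $c$ there that satisfy (A) have density zero. In (B) the number $8(c-\gamma)+2$ is a sum of two squares. In (C) with $d=2$, one of finitely many translates of $8c$ has the form $u^2-2v^2$. Numbers of these two kinds are divisible to an even power by every prime $p\equiv3\pmod 8$, so they have density zero. In (C) with $d=1$, one of finitely many translates of $8c$ has the form $(u-v)(u+v)$ with $u,v=O(\sqrt c)$. Erd\H{o}s \cite{Er} proved that only $o(N^2)$ integers are products of two positive integers at most $N$, so these $c$ also have density zero. This proves Theorem \ref{main}.\hfill$\square$

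\medskip
Thus for almost all critical $m$ that are not exceptional, the set of $c$ for which $Q(c,m)$ holds has density exactly $\frac1h-\frac g{3g+1}$. For half of all $c$ the answer is simpler and has no exceptions. Every critical $m$ has $s-1>2(q+1)$. So if $t\ge n/2$ and $c$ is large in terms of $m\ge3$, then by Theorem \ref{false} and \cite{KN}, $Q(c,m)$ holds if and only if $m$ or $m-1$ is triangular.

We have not settled every pair $(c,m)$. For exceptional $m$ the polynomial (\ref{aniso}) can miss $m$ for a $3$-adic reason, and we obtain only the negative half of Theorem \ref{main}. Some set of $c$ of density zero does have to be excluded. For instance, two disjoint rainbow cliques with one further color on all other edges avoid every critical $m$ for which $m-1$ is not a sum of two triangular numbers. Finally, our proof gives no bound on how large $c$ must be, and it would be interesting to know what happens when $c$ is polynomial in $m$.

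\begin{thebibliography}{9}
\bibitem{BC} R. P. Bambah and S. Chowla. On numbers which can be expressed as a sum of two squares. \emph{Proc. Nat. Inst. Sci. India}, 13:101--103, 1947.
\bibitem{DH} H. Davenport and H. Heilbronn. Note on a result in the additive theory of numbers. \emph{Proc. London Math. Soc. (2)}, 43:142--151, 1937.
\bibitem{Er} P. Erd\H{o}s. Some remarks on number theory. \emph{Riveon Lematematika}, 9:45--48, 1955.
\bibitem{E} M. Erickson. A conjecture concerning Ramsey's theorem. \emph{Discrete Math.}, 126:395--398, 1994.
\bibitem{Go} R. Goldblatt. \emph{Lectures on the Hyperreals}. Springer, 1998.
\bibitem{KN} T. Kittipassorn and B. Narayanan. A canonical Ramsey theorem for exactly $m$-coloured complete subgraphs. \emph{Combin. Probab. Comput.}, 23:102--115, 2014. arXiv:1303.2997.
\bibitem{R} \v{Z}. Ran\dj elovi\'c. Exactly colored complete subgraphs of infinite graphs. arXiv:2512.04233, 2025.
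\bibitem{SW} A. Stacey and P. Weidl. The existence of exactly $m$-coloured complete subgraphs. \emph{J. Combin. Theory Ser. B}, 75:1--18, 1999.
\end{thebibliography}

\end{document}
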